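# Connectivity of configuration spaces of complete intersections and the cycles on their powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nori's connectivity theorem says that a family of $d$-dimensional complete intersections of large degree has the cohomology of the ambient variety in degree $<2d$, and that this remains true after every smooth base change. We prove a connectivity theorem for $n$ distinct points, whose range is $n$ times as large. It implies that over any such base the pure cohomology of the $n$th fibre power is generated in degree $<2nd$ by diagonals and ambient classes, and it also gives the relations. For a generic complete intersection $Y$ of large degree in projective space, we deduce a description of all cycles of positive dimension on $Y^n$, at the level of the Hodge classes of their spreads. They are freely generated from the classes of dimension zero by diagonals and linear sections.

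## 1. Introduction

Let $X$ be a connected smooth complex projective variety of dimension $N=d+r$, where $d,r\ge1$, and let $\mathcal O(1)$ be an ample line bundle on $X$. Given degrees $a_1,\dots,a_r$, put $L_j=\mathcal O(a_j)$ and $S=\bigoplus_jH^0(X,L_j)$. A morphism from a quasi-projective variety $T$ to $S$ defines a family of zero schemes $Y_T\subset X\times T$. We denote its $n$-fold fibre power over $T$ by $Y_T^n$. Cohomology and Chow groups have rational coefficients, and $[n]=\{1,\dots,n\}$.

Nori [13] proved that if the degrees are large, then $H^m(X\times T,Y_T)=0$ for $m\le 2d$ and for every smooth morphism $T\to S$. It is essential that $T$ is arbitrary, because a cycle on the very general fibre only spreads out after a base change over which we have no control. The theorem thus governs all cycles of positive dimension on that fibre. Effective versions are due to Paranjape [15] and Otwinowska [14], among others. See [1] for a logarithmic version.

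Products of cycles and correspondences live on the powers of the fibre, so one wants a similar theorem for $Y_T^n$. For the universal curve over $\mathcal M_g$, Looijenga [12] showed that the stable cohomology of the fibre powers is generated over that of the base by diagonals and tangent classes. Powers of the universal complete intersection have been studied by Voisin [17] and by Fu, Laterveer and Vial [5]. Aumonier and Das [2] determined the stable cohomology of the space of hypersurfaces with marked points. In all these works the base is the full parameter space, and the methods depend on that.

Applying Nori's theorem to one factor at a time gives a range that does not grow with $n$. The obvious product version of his theorem is in fact false for $n=2$, because of the class of the diagonal. Our main result says that the diagonals are the only obstruction. Let $U_n\subset X^n$ be the space of $n$-tuples of distinct points and put
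$$R_T=\{(x_1,\dots,x_n,t)\in U_n\times T:\ x_i\in Y_t\text{ for some }i\}.$$

**(1.1) Theorem.** *Given $X$, $\mathcal O(1)$, $r$ and $n$, there is an integer $a_0$ with the following property. If all $a_j\ge a_0$, then for every smooth morphism $T\to S$,*
$$H^m(U_n\times T,R_T)=0\quad\text{for } m<n(2d+1).$$

For $n=1$ this is Nori's theorem. From now on, "large degrees" means that (1.1) holds for every number of points up to $n$.

For a smooth variety $V$, let $P^m(V)=W_mH^m(V)$ be the pure part of its cohomology. It contains the classes of all algebraic cycles. A *monomial* on $Y_T^J$ is an exterior product $\prod_B\delta_{B*}(\alpha_B|Y_T)$. Here $B$ runs over the parts of a partition of the finite set $J$, the map $\delta_B:Y_T\to Y_T^B$ is the diagonal, and $\alpha_B\in H^\bullet(X)$.

**(1.2) Theorem.** *Suppose that the degrees are large and that $T\to S$ and $Y_T\to T$ are smooth, the latter of relative dimension $d$. Then $P^\bullet(Y_T^n)$ is spanned by the exterior products $\mu\times\gamma$, where $I\subset[n]$, $\mu$ is a monomial on $Y_T^{[n]-I}$, and $\gamma\in P^\bullet(Y_T^I)$ has degree $\ge 2d|I|$.*

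The relations are given in (3.1). The degree condition says that $\gamma$ has relative dimension $\le 0$ over $T$.

To state the consequence for cycles, let $K$ be an algebraic closure of the function field of $S$ and let $Y$ be the generic complete intersection over $K$. A smooth projective $K$-variety $V$ spreads out to a smooth projective family $V_T\to T$, where $T$ is étale over $S$ and has its function field inside $K$. Put
$$\operatorname{Hdg}^p(V)=\varinjlim_T\operatorname{Hom}_{\rm MHS}\big(\mathbb Q(-p),H^{2p}(V_T)\big),\qquad \operatorname{Hdg}_k(V)=\operatorname{Hdg}^{\dim V-k}(V).$$
We call $k$ the *dimension* of such a class. These groups have products, pull-backs and push-forwards, and there is a cycle map $CH^p(V)\to\operatorname{Hdg}^p(V)$. The Leray components of the class of a cycle are its cohomology class, the class of its normal function, and their higher analogues (see [7]).

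We use two quotients. Consider the classes $\Gamma_*u$, where $V'$ is a connected smooth projective $K$-variety, $\Gamma\in\operatorname{Hdg}(V'\times V)$ and $u\in\operatorname{Hdg}_k(V')$.

- $\mathsf H(V)$ is the quotient of $\operatorname{Hdg}(V)$ by the span of the $\Gamma_*u$ with $k<0$.
- $\mathsf A(V)$ is the further quotient by those for which $k=0$ and $u$ has degree zero.

The cycle map to $\mathsf A(V)$ factors through algebraic equivalence, and $\mathsf A_0(V)=\mathbb Q$ if $V$ is connected. If the Hodge conjecture holds, then $\mathsf H(V)=\operatorname{Hdg}(V)$ is the image of $CH(V)$, and $\mathsf A(V)$ is that image modulo algebraic equivalence. We do not assume this conjecture.

Now let $X=\mathbb P^N$, with hyperplane class $h$. Let $\mathcal D(J)$ be the vector space that has as a basis the formal monomials $\prod_B\delta_{B*}h^{e_B}$ on $Y^J$ with
$$0\le e_B<d\ \text{ for all }B,\qquad e_B<r\ \text{ if }|B|\ge2 .$$
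We grade it by the dimension $\sum_B(d-e_B)$.

**(1.3) Theorem.** *If $X=\mathbb P^N$ and the degrees are large, then for every $k$ the exterior product defines an isomorphism*
$$\bigoplus_{I\subset[n]}\mathcal D_k([n]-I)\otimes\mathsf H_0(Y^I)\ \xrightarrow{\ \cong\ }\ \mathsf H_k(Y^n).$$
*The same is true with $\mathsf A$ in place of $\mathsf H$. In particular, $\mathsf A(Y^n)$ is finite dimensional, and it has a basis consisting of products of points and linear sections of diagonals.*

*Example 1.* Let $Y=C$ be a plane curve. Then all exponents $e_B$ are zero, and the dimension of $\mathsf A_k(C^n)$ is the Stirling number $S(n+1,k+1)$. For instance, $\mathsf A_1(C^3)$ has dimension $7$. Homology accounts for six dimensions and the Gross–Schoen cycle for the seventh. For the Jacobian of $C$, the dimension of $\mathsf A^p$ is the number of partitions of $p$ (4.3). Ikeda [8] and Voisin [18] proved the nonvanishing of the Beauville components of a very general plane curve. Our result adds the upper bound: no cycle contributes anything to $\mathsf A^p$ beyond those made from $C$ itself.

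*Example 2.* Consider hypersurfaces in $\mathbb P^{d+1}$, and let $\mathbb V$ be the local system of primitive cohomology. Let $\mathbb V^{\langle n\rangle}$ be the traceless quotient of $\mathbb V^{\otimes n}$. It is a sum of the orthogonal or symplectic Schur functors of $\mathbb V$ attached to the partitions of $n$. We show in (3.2) that the pure part of $H^k(T;\mathbb V^{\langle n\rangle})$ vanishes for $3k<nd$, whatever $T$ is.

**(1.4)** Like Nori, we reduce (1.1) by Hodge symmetry to the vanishing of coherent cohomology. The new difficulty is that $U_n$ is not complete, and that the linear system fails to separate the points along its boundary. We do not compute the Hodge filtration there. Instead we embed the logarithmic de Rham complex in a complex of forms with large poles along the boundary, in the spirit of the pole order filtration of Deligne and Dimca [4]. On a suitable blow-up these poles make the sheaves negative in the directions that are contracted in $X^n$, and the $L_j$ take care of the other directions. This works because the pole order can be fixed before the degrees are chosen.

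The proof gives no explicit value for $a_0$. Also, (1.3) is a statement about Hodge classes of spreads. Its analogue for Chow groups remains open, as it does for $n=1$.

## 2. Connectivity of $(U_n\times T,R_T)$

We first fix a compactification of $U_n$. By Hironaka's theorem there is a composite $\pi:Z\to X^n$ of blow-ups, with smooth centres lying over the complement of $U_n$, with two properties: $Z-U_n$ is a simple normal crossing divisor, and the map $U_n\to\operatorname{Hilb}^n(X)$ extends to $Z$. Let $\Xi\subset Z\times X$ be the corresponding flat family. It contains the graphs of the $n$ projections $x_i:Z\to X$.

A composite of blow-ups carries an effective divisor, supported over the centres, whose negative is relatively ample. Add $Z-U_n$ to a large multiple of that divisor. We obtain an effective divisor $D$ with support $Z-U_n$ such that $\mathcal O(-D)$ is $\pi$-ample. None of these data depends on the degrees. We also write $D$ for its pull-back to any variety over $Z$.

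Let $p_Z:Z\times X\to Z$ be the projection and put
$$E=\bigoplus_jp_{Z*}(\mathcal O_\Xi\otimes L_j),\qquad M_j=p_{Z*}(\mathcal I_\Xi\otimes L_j),\qquad M=\bigoplus_jM_j .$$
Once the $a_j$ are large enough, the sheaves $\mathcal I_\Xi\otimes L_j$ have no higher direct images on $Z$. We then have an exact sequence of vector bundles
$$0\to M\to S\otimes\mathcal O_Z\to E\to0 .$$

**(2.1) Lemma.** *Let $\mathcal V$ be a vector bundle on $Z$ and let $b\ge0$. For every sufficiently large $k$ there is an $a_0$ such that*
$$H^q\big(Z,\wedge^bM^*\otimes\mathcal V(kD)\otimes\pi^*\mathcal O(-l_1,\dots,-l_n)\big)=0\quad\text{for }q<nN,$$
*whenever all $a_j$ and all $l_i$ are $\ge a_0$.*

*Proof.* We use Green's device [6] of realizing tensor products of kernel bundles on powers of $X$. By Serre duality it suffices to show that
$$M_{j_1}\otimes\dots\otimes M_{j_b}\otimes\mathcal V^*\otimes\omega_Z(-kD)\otimes\pi^*\mathcal O(l_1,\dots,l_n)$$
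has no higher cohomology, for every choice of $j_1,\dots,j_b$.

On $Z\times X^b$, let $\mathcal F$ be the tensor product of $\mathcal V^*\otimes\omega_Z$ with the $b$ pull-backs of $\mathcal I_\Xi$. Since $\mathcal I_\Xi$ is flat over $Z$, the Künneth formula identifies the cohomology in question with that of
$$\mathcal F(-kD)\otimes(\pi\times1)^*\mathcal O(l_1,\dots,l_n,a_{j_1},\dots,a_{j_b}).$$
The sheaf $\mathcal F$ does not depend on the degrees. As $\mathcal O(-D)$ is relatively ample, $\mathcal F(-kD)$ has no higher direct images on $X^{n+b}$ when $k$ is large.

Fix such a $k$ and apply Fujita's theorem [11, 1.4.35] to the direct image. That theorem says that a coherent sheaf on a projective variety, twisted by a sufficiently high power of an ample line bundle, has no higher cohomology after any further nef twist. This gives $a_0$. $\square$

We now regard $E$ as a variety. Let $E'$ be the total space of $\bigoplus_{i,j}x_i^*L_j$, and let $H_{ij}\subset E'$ be the divisor on which the $(i,j)$-component vanishes. Evaluation at the points $x_i$ defines a morphism $\varepsilon:E\to E'$, which is an isomorphism over $U_n$. For $A\subset[n]\times[r]$ put $H_A=\sum_{(i,j)\in A}H_{ij}$.

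We shall use functorial principalization [9, Theorem 3.35], which says the following. Given a nonzero ideal sheaf on a smooth variety with an ordered simple normal crossing divisor, there is a sequence of blow-ups that makes the ideal invertible. Its centres are smooth and have normal crossings with the total transform of the divisor. The composite is an isomorphism outside the zero set of the ideal, and the construction commutes with smooth morphisms.

**(2.2) Lemma.** *There is an integer $c$, independent of the degrees, with the following property. There exists a proper birational morphism $\sigma:\tilde E\to E$ from a smooth variety, which is an isomorphism over $U_n$, such that:*

(i) *the reduced preimage $\tilde D$ of $D$ and the strict transforms $\tilde H_{ij}$ form a simple normal crossing divisor;*

(ii) *for every $A$, the locally free sheaf $\mathcal E=\varepsilon^*\Omega^1_{E'}(\log H_A)(cD)$ of rational forms satisfies*
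$$\Omega^1_E\subset\mathcal E,\qquad\Omega^1_{\tilde E}(\log(\tilde D+\tilde H_A))\subset\sigma^*\mathcal E;$$

(iii) *for every $A$, we have $\mathcal O(-\tilde H_A)\subset\sigma^*\mathcal O(cD-\varepsilon^*H_A)$.*

*Proof.* The morphism $\varepsilon$ is defined for arbitrary line bundles $L_j$. Call the case in which all $L_j$ are trivial the *model*. Since $\Xi$ is finite over $Z$, every point of $Z$ has a Zariski neighbourhood over which the $L_j|\Xi$ are trivial. Over such a neighbourhood, $(E,E',\varepsilon,H_{ij})$ is isomorphic to the model.

Let $f$ be a local equation of $D$ and let $u_1,\dots,u_{nr}$ be linear fibre coordinates on $E$. Choose $c_0$ such that in the model the functions $f^{c_0}u_\alpha$ are regular on $E'$. The same $c_0$ then works for all $L_j$. The ideals
$$(f^{c_0},f^{c_0}u_1,\dots,f^{c_0}u_{nr})$$
glue to an ideal sheaf $\mathfrak a$ on $E'$ whose zero set lies over $D$. In the blow-up of $\mathfrak a$, the open set on which $f^{c_0}$ generates this ideal is $E$.

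Principalize $\mathfrak a$ with respect to the divisor $D_{\rm red}+\sum H_{ij}$, whose components we order once and for all. The resulting variety maps to the blow-up of $\mathfrak a$. Let $\tilde E$ be the preimage of $E$. Then (i) holds.

The inclusions in (ii) and (iii) hold over $U_n$. Since the sheaves are coherent, they hold everywhere when $c$ is large. Choose a $c$ that works for the model. By functoriality, $\sigma$ is locally over $Z$ isomorphic to the corresponding morphism of the model. So this $c$ works for all $L_j$. $\square$

For $A\subset[n]\times[r]$, let $R_A\subset U_n\times T$ be the union of the divisors $s_j(x_i)=0$ with $(i,j)\in A$. Here $(s_1,\dots,s_r)$ is the image of $t\in T$ in $S$.

**(2.3) Proposition.** *If the $a_j$ are sufficiently large, then for every smooth $T\to S$ and every $A$ that projects onto $[n]$,*
$$H^m(U_n\times T,R_A)=0\quad\text{for } m<2nN-|A| .$$

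*Proof.* The evaluation map $\operatorname{ev}:Z\times T\to Z\times S\to E$ is smooth. Put $W=(Z\times T)\times_E\tilde E$ and let $\nu:W\to Z\times T$ be the projection. Then $W$ is smooth over $\tilde E$. So $\tilde D+\tilde H_A$ pulls back to a simple normal crossing divisor on $W$, for which we keep the same notation. We have $W-\tilde D=U_n\times T$, and $\tilde H_A$ meets this open set in $R_A$. As $\nu$ is a proper birational morphism of smooth varieties, $R\nu_*\mathcal O_W=\mathcal O_{Z\times T}$.

*A complex with bounded poles.* Consider the sheaf of rational forms
$$\mathcal G=\Omega^1_{Z\times T}+\operatorname{ev}^*\mathcal E .$$
It is an extension of $\Omega^1_{Z\times T/E}$ by $\operatorname{ev}^*\mathcal E$, and hence is locally free. Let $\bar R=\operatorname{ev}^*\varepsilon^*H_A$. For an integer $k\ge c$ put
$$\mathcal B^p=\nu^*\big(\wedge^p\mathcal G\otimes\mathcal O(kD-\bar R)\big).$$
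By (2.2), $\nu^*\mathcal G$ contains $\Omega^1_W(\log(\tilde D+\tilde H_A))$, and
$$\Omega^p_W(\log(\tilde D+\tilde H_A))(-\tilde H_A)\subset\mathcal B^p,\tag{1}$$
with equality on $U_n\times T$.

The sheaves $\mathcal B^p$ form a complex under exterior differentiation. To see this, let $f$ and $y$ be local equations of $D$ and $\bar R$. The sheaf $\nu^*\mathcal G$ is locally generated by forms $\eta$ and $f^{-c}\eta$ with $\eta$ closed. So a local section of $\mathcal B^p$ is a sum of terms
$$\varphi\,y\,f^{-k-cs}\,\eta_1\wedge\dots\wedge\eta_p,$$
where $\varphi$ is regular, the $\eta_i$ are closed, and $s$ counts the generators of the second kind. The derivative of this term lies in $\mathcal B^{p+1}$, because $d\varphi$, $dy/y$ and $df/f$ are sections of $\nu^*\mathcal G$.

*Its cohomology.* The bundle $\mathcal G$ has a filtration whose quotients are pull-backs of
$$\Omega^1_Z(cD),\qquad\mathcal O_Z(cD),\qquad x_i^*L_j^{-1}(cD),\qquad M^*,\qquad\Omega^1_{T/S}.$$
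Furthermore, $\mathcal O(-\bar R)=\bigotimes_{(i,j)\in A}x_i^*L_j^{-1}$. So $\wedge^p\mathcal G\otimes\mathcal O(kD-\bar R)$ has a filtration whose quotients are exterior tensor products of a vector bundle on $T$ with a bundle
$$\wedge^bM^*\otimes\Omega_Z^{b'}\big((k+cb'')D\big)\otimes\pi^*\mathcal O(-l_1,\dots,-l_n),\qquad 0\le b,b',b''\le p .$$
Each $l_i$ is a nonempty sum of $a_j$'s, because $A$ projects onto $[n]$.

For $p\le2nN$, only finitely many pairs $(b,\Omega_Z^{b'}(cb''D))$ occur, and they do not depend on the degrees. We can therefore choose first $k$ and then $a_0$ such that (2.1) applies to all of them. The Künneth formula and the projection formula give
$$H^q(W,\mathcal B^p)=0\quad\text{for }q<nN,\ p\le2nN .$$
Hence $\mathbb H^m(W,\mathcal B^{\ge p})=0$ if $m\le 2nN$ and $m-p<nN$.

*Hodge theory.* Write $H=H^m(U_n\times T,R_A)$. Choose a smooth compactification $\bar W$ of $W$ in which $\bar W-W$ and the closure of $\tilde D+\tilde H_A$ form a simple normal crossing divisor $\Sigma$. Let $\bar H$ be the closure of $\tilde H_A$. Then $F^pH_{\mathbb C}$ is the image of $\mathbb H^m(\bar W,\Omega^{\ge p}(\log\Sigma)(-\bar H))$ under restriction to $U_n\times T$ (see [3], [16]). By (1), this restriction factors through $\mathbb H^m(W,\mathcal B^{\ge p})$. Thus
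$$F^pH_{\mathbb C}=0\quad\text{if } m\le 2nN\text{ and } m-p<nN.$$

The divisor $R_A$ is a union of $|A|$ smooth divisors whose intersections are smooth. By the Mayer–Vietoris spectral sequence, $H$ has weights $\ge m-|A|$. If $H\ne0$, then Hodge symmetry gives $F^pH_{\mathbb C}\neq0$ for some $p\ge\frac12(m-|A|)$. When $m<2nN-|A|$, such a $p$ satisfies $m-p\le\frac12(m+|A|)<nN$. This is a contradiction. $\square$

*Proof of (1.1).* For an open subset $O$ of $U_n\times T$, let $\mathbb Q_O$ denote the constant sheaf on $O$ extended by zero. The open set $O_i=\{x_i\notin Y_t\}$ is covered by the $r$ open sets $O_{ij}=\{s_j(x_i)\ne0\}$. This covering gives a left Čech resolution of $\mathbb Q_{O_i}$.

The tensor product of these $n$ resolutions is a resolution of $\mathbb Q_{O_1\cap\dots\cap O_n}$, whose cohomology is $H^\bullet(U_n\times T,R_T)$. Its terms are indexed by the sets $A$ that project onto $[n]$. The term indexed by $A$ sits in degree $n-|A|$ and has cohomology $H^\bullet(U_n\times T,R_A)$. So it is enough to show that
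$$H^{m+|A|-n}(U_n\times T,R_A)=0\quad\text{for all such }A .$$
By (2.3) this holds if $m<2nN-2|A|+n$. Since $|A|\le nr$, it holds for $m<n(2d+1)$. $\square$

## 3. Pure cohomology of $Y_T^n$

In this section the degrees and $T$ are as in (1.2). For $J\subset[n]$ put
$$X_J=Y_T^{[n]-J}\times X^J\subset X^n\times T .$$
For a set $G$ of two-element subsets of $[n]$, let $\Delta_{J,G}\subset X_J$ be defined by $x_i=x_j$ for all $\{i,j\}\in G$. This is a fibre product over $T$ of copies of $Y_T$ and $X\times T$, so it is smooth. Put
$$C_s^m=\bigoplus_{|J|+|G|=s}W_mH^m(X_J,X_J-\Delta_{J,G}).$$
By the Thom isomorphism, each summand is a Tate twist of a pure cohomology group of $\Delta_{J,G}$. In particular, $C_0^m=P^m(Y_T^n)$.

Deleting an element from $J$ or from $G$ gives an inclusion of pairs. The alternating sums of the induced maps make $C^m_\bullet$ a complex.

**(3.1) Theorem.** *For $m<2nd$, the sequence of polarizable Hodge structures*
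$$C_2^m\to C_1^m\to P^m(Y_T^n)\to0$$
*is exact.*

*Proof.* The pairs $(X_J,X_J-\Delta_{J,G})$ form a cubical diagram. So we have a spectral sequence of mixed Hodge structures ([3], [16, Ch. 5])
$$E_1^{-s,m}=\bigoplus_{|J|+|G|=s}H^m(X_J,X_J-\Delta_{J,G})\ \Longrightarrow\ \mathbb H^{m-s},$$
where $\mathbb H^\bullet$ is the cohomology of the total complex.

For fixed $J$, the total complex in the $G$-direction computes the cohomology of $X_J\cap(U_n\times T)$. This is the Mayer–Vietoris property of cohomology with supports. The $J$-direction is then the Mayer–Vietoris complex of the pair $(U_n\times T,R_T)$, shifted by $n$. Hence $\mathbb H^k=H^{k+n}(U_n\times T,R_T)$, and by (1.1) this vanishes for $k<2nd$.

The row $E_1^{\bullet,m}$ has weights $\ge m$, and its part of weight $m$ is $C_\bullet^m$. Let $s$ be $0$ or $1$. The higher differentials that leave $E_2^{-s,m}$ vanish, because there are no columns of positive index. Those that arrive there come from rows of index $>m$, so they do not affect weight $m$. Therefore $H_s(C^m_\bullet)$ is a subquotient of $\mathbb H^{m-s}=0$. $\square$

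The summands of $C_1^m$ are of two kinds. If $G=\{\{i,j\}\}$, the map to $P^m(Y_T^n)$ is the push-forward $\delta_{ij*}$ along the diagonal $x_i=x_j$. If $J=\{i\}$, it sends $\alpha\otimes w\in H^\bullet(X)\otimes P^\bullet(Y_T^{[n]-\{i\}})$ to the exterior product $\alpha\times_iw$, with $\alpha$ in the $i$th place.

*Proof of (1.2).* We use induction on $n$. A class of degree $\ge2nd$ has the required form, with $I=[n]$. By (3.1), a class of smaller degree is a sum of classes $\alpha\times_iw$ and $\delta_{ij*}w$, where by induction we may take $w=\mu\times\gamma$.

The first operation adds a singleton part to $\mu$. The second either enlarges a part of $\mu$, or enlarges $I$ by one element and raises the degree of $\gamma$ by $2d$. In each case the required form is preserved. $\square$

Taking Hodge classes is an exact functor on polarizable Hodge structures. So for $X=\mathbb P^N$, both (3.1) and (1.2) hold with Hodge classes in place of pure classes.

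For $X=\mathbb P^N$ we also have the following identity on $Y_T^2$:
$$\deg(Y)\,\delta_*(h^r)=\sum_{u+v=N}h^u\times h^v.\tag{2}$$
It is obtained by restricting the diagonal of $\mathbb P^N$ and applying the excess intersection formula.

**(3.2) Corollary.** *Let $X=\mathbb P^{d+1}$ and $r=1$. Then $W_{k+nd}H^k(T;\mathbb V^{\langle n\rangle})=0$ for $3k<nd$. If $3k=nd$ and $T$ is connected, this group is spanned by products of classes of the small diagonal of $Y_T^3$.*

*Proof.* The classes $1,h,\dots,h^d$ split off a summand of the derived direct image of $\mathbb Q$ under $Y_T\to T$, with quotient $\mathbb V[-d]$. Moreover, $\mathbb V^{\langle n\rangle}$ is a direct summand of $\mathbb V^{\otimes n}$. So $P^{k+nd}(Y_T^n)$ maps onto the group in question, and it suffices to consider the classes $\mu\times\gamma$ of (1.2).

Using (2), we may assume that the parts of $\mu$ of size $\ge2$ have exponent zero. Singletons of exponent $\ge d$ can be absorbed in $\gamma$. If another singleton remains, the image of $\mu\times\gamma$ is zero. A part of size two contributes the intersection form, so in that case the image is zero as well.

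A part of size $b\ge3$ contributes $d(b-2)\ge db/3$ to $k$, with equality only for $b=3$. The class $\gamma$ contributes at least $d|I|$. Both assertions follow. $\square$

## 4. Cycles on the powers of the generic complete intersection

Let $X=\mathbb P^N$ and let the degrees be large. All finite sets $J$ in this section have at most $n$ elements. The arguments for $\mathsf H$ and for $\mathsf A$ are identical, and we write them out for $\mathsf H$.

The kernel of $\operatorname{Hdg}\to\mathsf H$ is preserved by correspondences. In particular it is preserved by push-forward, by multiplication with a class and by exterior products. Note also that $h^{d+1}=0$ on $Y$.

We first divide out the classes to which (2) applies. Let $h_i$ be the hyperplane class on the $i$th factor and put
$$\bar{\mathsf H}(J)=\mathsf H(Y^J)\Big/\sum_{i\in J}h_i^r\,\mathsf H(Y^J).$$
Let $\Lambda$ be the span of $h^r,\dots,h^d$. It is zero if $r>d$. Let $\operatorname{Fil}^s\mathsf H(Y^J)$ be the sum of the subspaces $h_{i_1}^r\cdots h_{i_s}^r\,\mathsf H(Y^J)$, taken over distinct $i_1,\dots,i_s\in J$.

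**(4.1) Lemma.** *The exterior product induces an isomorphism*
$$\bigoplus_{J'\subset J,\ |J-J'|=s}\Lambda^{\otimes(J-J')}\otimes\bar{\mathsf H}(J')\ \cong\ \operatorname{gr}^s\mathsf H(Y^J).$$

*Proof.* Let $\int_i$ denote push-forward along the $i$th factor. The operators
$$z\mapsto \deg(Y)^{-1}\,h^u\times_i\textstyle\int_ih_i^{d-u}z\qquad(r\le u\le d)$$
are orthogonal idempotents. Their sum $q_i$ has image $\Lambda\otimes\mathsf H(Y^{J-\{i\}})$. By (2), this image equals $h_i^r\,\mathsf H(Y^J)$. The idempotents $q_i$ commute, and their joint eigenspace decomposition gives the assertion. $\square$

Let $\bar{\mathcal D}(J)\subset\mathcal D(J)$ be spanned by the monomials all of whose exponents are $<\min(r,d)$. Put
$$\mathsf M(J)=\bigoplus_{I\subset J}\bar{\mathcal D}(J-I)\otimes\bar{\mathsf H}_0(I).$$
This space is graded by dimension. It vanishes in negative dimension, and $\mathsf M_0(J)=\bar{\mathsf H}_0(J)$.

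**(4.2) Proposition.** *The exterior product $\Psi:\mathsf M(J)\to\bar{\mathsf H}(J)$ is an isomorphism.*

*Proof.* We give a meaning to $\mu\otimes\gamma\in\mathsf M(J)$ for a monomial $\mu$ with arbitrary exponents, by two rules.

- It is zero if some exponent is $\ge r$ or $>d$.
- A part $B$ of exponent $d$ is moved from $\mu$ to $I$, and $\gamma$ is replaced by $\delta_{B*}h^d\times\gamma$.

These rules are consistent with each other and with $\Psi$. So $\Psi$ is surjective by (1.2).

Next we define three operations on the spaces $\mathsf M(J)$.

- The operation $h^u\times_i$ adds the singleton $\{i\}$ to $\mu$, with exponent $u$.
- The operation $\delta_{ij*}$ doubles an element. If that element lies in a part of $\mu$, the part is enlarged. If it lies in $I$, then $\gamma$ is pushed forward.
- Multiplication by $h_i$ raises the exponent of the part containing $i$. It is zero if $i\in I$.

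They respect the two rules. They also satisfy the same formal identities as the operations of the same name on $\operatorname{Hdg}(Y^J)$: push-forward is functorial, the projection formula holds, and operations on disjoint sets of indices commute. Finally, $h_i^r$ acts as zero on $\mathsf M(J)$.

*Construction of a left inverse.* By induction on $|J|$ we construct linear maps $\Phi:\operatorname{Hdg}(Y^J)\to\mathsf M(J)$ that preserve dimension, are natural for bijections of $J$, and commute with the three operations. In negative dimension we let $\Phi$ be zero. In dimension zero we let it be the quotient map to $\bar{\mathsf H}_0(J)$.

In positive dimension, (3.1) applies. On the Hodge classes of $C_1$ we prescribe
$$\delta_{ij*}w\mapsto\delta_{ij*}\Phi(w),\qquad h^u\times_iw\mapsto h^u\times_i\Phi(w).$$
We must check that this kills the image of $C_2$. The summands of $C_2$ are indexed by one of the following:

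(a) two indices;

(b) two pairs;

(c) a pair and an index outside it;

(d) a pair $\{i,j\}$ and the index $j$.

In cases (a), (b) and (c) the boundary has two terms. Their images cancel, by the induction hypothesis and the formal identities.

In case (d) we are given a class $w$ on $Y^{J-\{j\}}$, which is embedded in $Y^{J-\{j\}}\times\mathbb P^N$ as the graph of the $i$th projection. One boundary term is obtained by restricting the Thom class to $Y^J$. By the excess intersection formula, it is $\deg(Y)h_i^rw$ in the summand of the pair $\{i,j\}$. It is sent to zero, since $h_i^r\Phi(w)=0$. The other term is the push-forward of $w$ to $Y^{J-\{j\}}\times\mathbb P^N$, which is
$$\sum_{u+v=N}h^v\times_jh_i^uw .$$
In each summand $u\ge r$ or $v>d$, so this term is sent to zero as well. Hence $\Phi$ is well defined.

In positive dimension, $\Phi$ commutes with $\delta_{ij*}$ and $h^u\times_i$ by construction. In negative dimension there is nothing to check. In dimension zero it clearly commutes with $\delta_{ij*}$. Suppose that $h^u\times_iw$ has dimension zero. If $u<d$, then $w$ has negative dimension and both sides vanish. They also vanish if $u>d$, and for $u=d$ the second rule gives equality.

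It remains to treat multiplication by $h_i$. On classes of dimension $\le0$ both composites vanish. A class of positive dimension is a sum of values of the other two operations, so the formal identities and the induction hypothesis apply. This completes the construction. It follows that
$$\Phi(\mu\times\gamma)=\mu\otimes\bar\gamma\tag{3}$$
for every monomial $\mu$ and every $\gamma$ of dimension $\le 0$, where $\bar\gamma$ is the image of $\gamma$ in $\bar{\mathsf H}(I)$.

*The map $\Phi$ factors through $\bar{\mathsf H}(J)$.* It kills the multiples of $h_i^r$. Let $\Gamma_*u$ be one of the classes that span the kernel of $\operatorname{Hdg}(Y^J)\to\mathsf H(Y^J)$, with $\Gamma\in\operatorname{Hdg}(V'\times Y^J)$. The spread $V'_T$ is smooth over $S$, so we may apply (1.2) with $V'_T$ as the base. This gives
$$\Gamma=\sum\mu\times\gamma,\qquad\gamma\in\operatorname{Hdg}^p(V'\times Y^I),\quad p\ge d|I| .$$
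Hence $\Gamma_*u=\sum\mu\times\gamma_*u$. Since $u$ has dimension $\le0$, so has each $\gamma_*u$. By definition, $\gamma_*u$ maps to zero in $\mathsf H(Y^I)$. So $\Phi(\Gamma_*u)=0$ by (3).

Thus $\Phi$ is defined on $\bar{\mathsf H}(J)$, and (3) says that $\Phi\Psi$ is the identity. $\square$

*Proof of (1.3).* Filter $\mathcal D([n]-I)$ by the number of singletons of exponent $\ge r$. Filter $\mathsf H_0(Y^I)$ and $\mathsf H(Y^n)$ as in (4.1). The map of the theorem respects these finite filtrations.

Since $\bar{\mathsf H}$ vanishes in negative dimension, only the element $h^d$ of $\Lambda$ contributes to $\operatorname{gr}\mathsf H_0(Y^I)$. The other basis elements of $\Lambda$ are supplied by the singletons of exponent $\ge r$ in $\mathcal D([n]-I)$. So the associated graded map is
$$\bigoplus_{J\subset[n]}\Lambda^{\otimes([n]-J)}\otimes\mathsf M(J)\ \xrightarrow{\ 1\otimes\Psi\ }\ \bigoplus_{J\subset[n]}\Lambda^{\otimes([n]-J)}\otimes\bar{\mathsf H}(J).$$
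This is an isomorphism by (4.2). $\square$

**(4.3) Corollary.** *Fix $p$ and let $C$ be the generic plane curve of sufficiently large degree. Then $\mathsf A^p(\operatorname{Jac}C)$ is spanned by algebraic cycles, and its dimension is the number of partitions of $p$.*

*Proof.* Decompose the Chow motive of $C$ as $\mathfrak h^0\oplus\mathfrak h^1\oplus\mathfrak h^2$ by means of the zero-cycle $h/\deg(C)$. The motive of the Jacobian is the direct sum of the $\mathfrak S_s$-invariant parts of the motives $(\mathfrak h^1)^{\otimes s}$ (see [10]). The spread of the $s$th summand has no cohomology in degree $<s$. So only $s\le2p$ contributes, and we may take $n=2p$ above.

Here $d=r=1$, so $\bar{\mathsf A}_0(I)=0$ for $I\ne\emptyset$. By (4.2), the space $\bar{\mathsf A}([s])=\mathsf A\big((\mathfrak h^0\oplus\mathfrak h^1)^{\otimes s}\big)$ has as a basis the diagonals attached to the partitions of $[s]$. Passing to $(\mathfrak h^1)^{\otimes s}$ removes the partitions that have a singleton.

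The $\mathfrak S_s$-invariants of codimension $p$ therefore have a basis of algebraic cycles. It is indexed by the partitions of the integer $s$ into $s-p$ parts, all of size $\ge2$. Subtract one from each part and let $s$ vary. Every partition of $p$ is then obtained exactly once. $\square$

## References

[1] R. Aguilar, *Infinitesimal invariants of mixed Hodge structures II: Log Clemens conjecture and log connectivity*, arXiv:2601.11810.

[2] A. Aumonier and R. Das, *Homological stability for the space of hypersurfaces with marked points*, arXiv:2312.03355.

[3] P. Deligne, *Théorie de Hodge II, III*, Publ. Math. IHÉS 40 (1971) and 44 (1974).

[4] P. Deligne and A. Dimca, *Filtrations de Hodge et par l'ordre du pôle pour les hypersurfaces singulières*, Ann. Sci. École Norm. Sup. 23 (1990).

[5] L. Fu, R. Laterveer and C. Vial, *The generalized Franchetta conjecture for some hyper-Kähler varieties, II*, arXiv:2002.05490.

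[6] M. Green, *Koszul cohomology and the geometry of projective varieties II*, J. Differential Geom. 20 (1984).

[7] M. Green and P. Griffiths, *Hodge-theoretic invariants for algebraic cycles*, Int. Math. Res. Not. (2003).

[8] A. Ikeda, *Algebraic cycles and infinitesimal invariants on Jacobian varieties*, J. Algebraic Geom. 12 (2003), 573–603.

[9] J. Kollár, *Lectures on resolution of singularities*, Ann. of Math. Studies 166, Princeton, 2007.

[10] K. Künnemann, *On the Chow motive of an abelian scheme*, in: Motives, Proc. Sympos. Pure Math. 55, Part 1, 1994.

[11] R. Lazarsfeld, *Positivity in algebraic geometry I*, Springer, 2004.

[12] E. Looijenga, *Stable cohomology of the mapping class group with symplectic coefficients and of the universal Abel–Jacobi map*, J. Algebraic Geom. 5 (1996); arXiv:alg-geom/9401005.

[13] M. Nori, *Algebraic cycles and Hodge theoretic connectivity*, Invent. Math. 111 (1993), 349–373.

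[14] A. Otwinowska, *Asymptotic bounds for Nori's connectivity theorem*, arXiv:math/0403150.

[15] K. Paranjape, *Cohomological and cycle-theoretic connectivity*, arXiv:alg-geom/9202027.

[16] C. Peters and J. Steenbrink, *Mixed Hodge structures*, Springer, 2008.

[17] C. Voisin, *The generalized Hodge and Bloch conjectures are equivalent for general complete intersections*, arXiv:1107.2600.

[18] C. Voisin, *Infinitesimal invariants for cycles modulo algebraic equivalence and 1-cycles on Jacobians*, arXiv:1304.4095.
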